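\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{rema}[theo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}

\title{Uniqueness of solitary waves of fractional Korteweg-de Vries type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the real solutions of finite energy of
\[
|D|^\alpha u+u-|u|^{p-1}u=0,\qquad x\in\R,
\]
with no assumption on their sign, symmetry, energy or Morse index. We prove that the ground state is the only non-trivial one, up to sign and translation, in two ranges: for every $p>1$ when $\alpha$ is close to $2$, and for every $\alpha\in(1,2)$ when $p$ is large. The proofs combine a maximum principle for the Hamiltonian of the extension problem, bounds that do not depend on the number of zeros, and a balance of forces between the humps of a solution.
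\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

We are interested in the equation
\begin{align}\label{eq}
|D|^\alpha u+u-|u|^{p-1}u=0,\qquad u:\R\to\R,
\end{align}
where $|D|^\alpha$ has symbol $|\xi|^\alpha$, $1\le\alpha<2$ and $p>1$. In this range every power is energy-subcritical. Up to scaling, \eqref{eq} describes the solitary waves of
\begin{align}\label{fgKdV}\tag{fgKdV}
\partial_tu+\partial_x\left(-|D|^\alpha u+|u|^{p-1}u\right)=0,
\end{align}
and the real standing waves of the fractional Schr\"odinger equation.

When $\alpha=2$, a phase plane analysis shows that \eqref{eq} has a single decaying solution, up to sign and translation. Eychenne and Valet \cite{EV} point out that the same question is open for the non-local equation. For this reason they establish their first order expansions for solutions of unknown sign, and their second order expansions, for general $p$, under a positivity assumption. Our purpose is to answer the question in two unbounded ranges of parameters.

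\subsection{Survey of known results}

\begin{defi}
A \emph{bound state} is a real solution $u\in H^{\alpha/2}(\R)\setminus\{0\}$ of \eqref{eq}. A \emph{ground state} is an even positive bound state that optimizes the associated Gagliardo-Nirenberg inequality.
\end{defi}

For the non-linearity $u^2$, all solutions of finite energy are positive. Their uniqueness is due to Amick-Toland \cite{AT} for $\alpha=1$, and to Fall-Weth \cite{FW} for the other subcritical orders. For general powers, we refer to Fall-Valdinoci \cite{FV} for minimizers when $\alpha$ is close to $2$, and to Frank-Lenzmann-Silvestre \cite{FLS} for higher dimensions. We use the following two results.

\begin{theo}\label{theo:known}
Let $\alpha\in(1,2)$ and $p>1$.
\begin{enumerate}
\item (Frank-Lenzmann \cite{FL}) There is a unique ground state $Q=Q_{\alpha,p}$.
\item (Jiang-Zeng-Zhou \cite[Corollary 1.3 and Remark 1.4]{JZZ}) If $p\le\frac{2+\alpha}{2-\alpha}$, every positive bound state is a translate of $Q$.
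\end{enumerate}
\end{theo}

All these works deal with positive solutions. We know of no earlier result that excludes sign-changing bound states of \eqref{eq} for any pair $(\alpha,p)$ with $1\le\alpha<2$.

\subsection{Main results}

\begin{theo}[Uniqueness of the bound state]\label{theo:main}
Every bound state of \eqref{eq} is of the form $\pm Q(\cdot-x_0)$, $x_0\in\R$, in each of the following cases:
\begin{enumerate}
\item $\alpha_0<\alpha<2$ and $p>1$, where $\alpha_0\in(1,2)$ is a universal constant;
\item $1+\delta\le\alpha<2$ and $p\ge p_0(\delta)$, where $\delta>0$ is arbitrary.
\end{enumerate}
\end{theo}

By scaling, this classifies the solitary waves.

\begin{coro}
In both cases, the non-trivial travelling waves of \eqref{fgKdV} with finite energy and speed $c>0$ are exactly the functions $\pm c^{\frac1{p-1}}Q\big(c^{\frac1\alpha}(x-ct-x_0)\big)$.
\end{coro}

\begin{rema}
\leavevmode
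\begin{enumerate}
\item Case (1) contains the cubic equation, and $\alpha_0$ stays away from $2$ as $p\to1$ or $p\to\infty$. In both cases, the expansions obtained in \cite{EV} for positive solutions apply, up to sign, to all bound states.
\item We do not settle the whole problem. The constants $\alpha_0$ and $p_0$ come from compactness and are not explicit. We prove no uniqueness for $\alpha\le1$, nor for moderate $p$ when $\alpha\le\alpha_0$.
\item Theorem \ref{theo:known}(2) is used only to identify the positive solution in case (1) when $p$ is bounded. The exclusion of sign changes does not depend on it.
\end{enumerate}
\end{rema}

The proof relies on a description of bound states that is valid for all parameters.

\begin{theo}[Shape of bound states]\label{theo:shape}
Let $\alpha\in[1,2)$, $p>1$, and let $u$ be a bound state.
\begin{enumerate}
\item We have $u'(x)\ne0$ whenever $|u(x)|\le1$. The zeros of $u$ are simple, and their number is finite and even.
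\item In each nodal interval, the set $\{|u|\ge1\}$ is a compact interval of positive length, and $u$ is strictly monotone on both sides of it.
\item If $\alpha\ge1+\delta$, then $\|u\|_{L^\infty}\le C(\delta)$, whatever $p$ and the number of zeros.
\end{enumerate}
\end{theo}

We call \emph{hump} the restriction of $u$ to a nodal interval.

\subsection{Ideas of the proof}

Write $u=k\star\rho$, where $\rho=|u|^{p-1}u$ and $k$ is the kernel of $(1+|D|^\alpha)^{-1}$, and view $\rho$ as a density of charge. At each zero of $u$, the force exerted by the left part of $\rho$ on the right part vanishes. Formally, distant humps act as point charges with a force of size $|x|^{-2-\alpha}$. Such charges can be in equilibrium: take the charges $1,-2^{-2-\alpha},1$ at the points $-1,0,1$. A proof of uniqueness must therefore compare the sizes of different humps, and it must allow any number of them.

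We first extend the force, or stress, to the upper half-plane, where it satisfies an elliptic equation. A Hopf lemma then gives Theorem \ref{theo:shape}(1)--(2), and a lower bound of $|u|^{p+1}$ by the self-attraction of each hump. A localized virial identity gives uniform bounds.

When $\alpha\to2$, all the humps converge to the same soliton and move apart. The repulsion between the two closest ones cannot be balanced by the others.

When $p\to\infty$, we do not know that the humps move apart, and we only study the last two. Say that the last one is positive. The balance of forces implies $\int_x^\infty\rho>0$ for all $x$. Hence the last hump is heavier than its neighbour, and the rest of the solution tends to raise $u$. Both effects make the last hump taller than its neighbour is deep. On the other hand, the two humps are close to the same solution of a Gelfand equation. Its non-degeneracy shows that their heights differ by much less than these effects.

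\subsection{Related results}

The Hamiltonian identity for the Caffarelli-Silvestre extension \cite{CS} is due to Cabr\'e-Sol\`a-Morales \cite{CSM} and Cabr\'e-Sire \cite{CSi}. It is used for positive solutions in \cite{FLS} and, together with a Laplace representation of the kernel, by Su-Zhang-Zhang \cite{SZZ}. For $\alpha=1$, our extended stress is the imaginary part of a primitive of the square of a holomorphic function. Applying the maximum principle to such a primitive is an idea we borrow from Smirnov \cite{Smi}.

Extremal gaps are used for identical particles on a line by Georgakopoulos-Kolountzakis \cite{GK}. Blow-up followed by linearization is a known way to prove uniqueness of positive solutions for large powers, see \cite{DGIP} for the planar Lane-Emden problem. Our limit equation is the fractional Gelfand equation, for which existence and uniqueness were proved by Lanz-Lenzmann \cite{LL}. We give a short proof of the facts we need, adapting the transport argument of Calvez-Carrillo-Hoffmann \cite{CCH}.

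The computations in \cite{DDAK} find steady multi-solitons of the cubic equation for $\alpha>2$ and none for $\alpha<2$, in agreement with Theorem \ref{theo:main}. For $\alpha<1$ there is a critical power, and we do not address this range.

\subsection{Outline of the paper}

Section \ref{sec:stress} contains the maximum principle. In Section \ref{sec:shape} we prove Theorem \ref{theo:shape}. Section \ref{sec:two} excludes sign changes for $\alpha$ close to $2$. Section \ref{sec:large} treats large powers and concludes the proof of Theorem \ref{theo:main}. The Appendix deals with the Gelfand equation.

\subsection{Notations}

We set $\langle x\rangle:=(1+x^2)^{1/2}$, $B_r(z):=(z-r,z+r)$, $g(t):=|t|^{p-1}t$ and $G(t):=|t|^{p+1}/(p+1)$. For a bound state, $\rho:=g(u)$. We recall that
\[
|D|^\alpha v(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{v(x)-v(y)}{|x-y|^{1+\alpha}}\,dy,\qquad 0<c_\alpha\le C(2-\alpha).
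\]
The positive constants $c$ and $C$ may vary. Along a sequence they do not depend on the index $n$, which we usually omit.

\section{A maximum principle for the stress}\label{sec:stress}

\subsection{The kernel}

Rotating the contour in the Fourier integral gives the classical formula (see \cite{KO})
\begin{align}\label{eq:k}
k(x)=\int_0^\infty e^{-\lambda|x|}\mu(\lambda)\,d\lambda,\qquad
\mu(\lambda):=\frac1\pi\,\frac{\lambda^\alpha\sin(\pi\alpha/2)}{1+2\lambda^\alpha\cos(\pi\alpha/2)+\lambda^{2\alpha}}>0.
\end{align}
Thus $k$ is even, and it is positive, decreasing and convex on $(0,\infty)$. We set $J:=-k'>0$ on $(0,\infty)$.

\begin{lemm}\label{lem:k}
Let $\alpha\in[1+\delta,2)$. With constants depending only on $\delta$:
\begin{enumerate}
\item $k(x)\le C\langle x\rangle^{-1-\alpha}$ and $|k(x)-k(y)|\le k(0)-k(x-y)\le C|x-y|^{\alpha-1}$.
\item $k(0)-k(x)=(c_0+o(1))|x|^{\alpha-1}$ as $x\to0$, uniformly in $\alpha$, where $c_0:=\frac1\pi\int_0^\infty(1-\cos\xi)\xi^{-\alpha}d\xi$.
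\item If also $\alpha\le2-\delta$, then $J(x)$ is comparable to $\min(x^{\alpha-2},x^{-2-\alpha})$, and $|J'(x)|\le CJ(x)/x$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $k(0)\le C$, and $\mu(\lambda)\le C\lambda^\alpha$ for $\lambda\le1/2$. Splitting \eqref{eq:k} at $\lambda=1/2$ gives the decay. The rest of (1) and (2) follows from convexity and from
\[
k(0)-k(x)=\frac{|x|^{\alpha-1}}\pi\int_0^\infty\frac{1-\cos\xi}{|x|^\alpha+\xi^\alpha}\,d\xi.
\]
In case (3), $\mu(\lambda)$ is comparable to $\min(\lambda^\alpha,\lambda^{-\alpha})$, and we differentiate \eqref{eq:k}.
\end{proof}

Let $\alpha\in[1,2)$. We denote by $\mathcal X$ the space of functions $v=k\star\varrho$, where $\varrho\in L^1\cap H^1$ has a bounded and uniformly H\"older derivative. For $v\in\mathcal X$, we have $v\in L^1\cap H^{1+\alpha}$, and the functions $v,v',v'',|D|^\alpha v,|D|^\alpha v'$ are bounded and continuous by Schauder estimates.

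Bound states belong to $\mathcal X$. Indeed, Sobolev embeddings give successively $\rho\in L^2$, $u\in H^\alpha$, $\rho\in H^1$ and $u\in H^{1+\alpha}$. Moreover $|u(x)|\le C\langle x\rangle^{-1-\alpha}$, as holds for any $L^2$ solution of $|D|^\alpha u+u=Vu$ with $V$ bounded and vanishing at infinity \cite[Lemma C.2]{FLS}.

\subsection{The comparison lemma}

For $v\in\mathcal X$ and $\omega\in[0,1]$, we define the \emph{stress}
\[
S_\omega[v](x):=\int_{-\infty}^x\sigma\,v',\qquad\text{where }\sigma:=|D|^\alpha v+\omega v.
\]

\begin{lemm}\label{lem:comp}
Let $v_1,v_2\in\mathcal X$. Suppose that $S_\omega[v_1]-S_\omega[v_2]$ attains its global minimum at a point $x_0$ where $v_1'(x_0)=v_2'(x_0)$ and $\sigma_1(x_0)=\sigma_2(x_0)$. Then $S_\omega[v_1]\equiv S_\omega[v_2]$.
\end{lemm}

Let us first extend the stress to the half-plane $y>0$. Let $U$ be the extension of $v$ given by \cite{CS}. It solves $\operatorname{div}(a_0\nabla U)=0$ with $a_0=d_\alpha y^{1-\alpha}$. For the right constant $d_\alpha>0$, the functions $U(\cdot,y)$ and $-a_0U_y(\cdot,y)$ are the convolutions of $v$ and $|D|^\alpha v$ with the Poisson kernels of orders $\alpha$ and $2-\alpha$. We set
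\[
\vartheta(y):=1+\omega\int_0^y\frac{ds}{a_0(s)},\qquad a:=a_0\vartheta^2,\qquad V:=\frac U\vartheta,\qquad \Pi:=aV_y=\vartheta a_0U_y-\omega U.
\]
Then $\operatorname{div}(a\nabla V)=0$ and $\Pi(\cdot,0)=-\sigma$. The functions $a_0U_{xy}$ and $U_{xx}$ are bounded, and $\Pi_y=-aV_{xx}$. Hence, for $y\le1$,
\begin{align}\label{eq:traces}
|V_x(x,y)-v'(x)|\le Cy^\alpha,\qquad|\Pi(x,y)+\sigma(x)|\le Cy^{2-\alpha}.
\end{align}

\begin{claim}\label{claim:W}
The function $W(x,y):=\frac12\int_y^\infty a\,(V_y^2-V_x^2)(x,s)\,ds$ is continuous on $\{y\ge0\}$ and tends to $0$ at infinity. It satisfies
\[
W(\cdot,0)=S_\omega[v],\qquad \Delta W=\frac{a'}a|\nabla W|\quad\text{for }y>0.
\]
\end{claim}

\begin{proof}
By \eqref{eq:traces}, $a|\nabla V|^2\le Cy^{1-\alpha}$ for $y\le1$. Since $v\in L^1$, we have $|U|+y|\nabla U|\le C/y$, so that $a|\nabla V|^2\le Cy^{-3-\alpha}$ for $y\ge1$. Also $\nabla V(x,y)\to0$ as $|x|\to\infty$ for each $y>0$. Dominated convergence gives the first assertion.

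The equation for $V$ gives $\partial_x\big(\frac a2(V_y^2-V_x^2)\big)=\partial_y(aV_xV_y)$. Therefore
\[
W_x=-aV_xV_y=-V_x\Pi,\qquad W_y=\frac a2(V_x^2-V_y^2),\qquad|\nabla W|=\frac a2|\nabla V|^2.
\]
The first identity and \eqref{eq:traces} give the boundary value. Finally, $a\Delta V=-a'V_y$ yields
\[
\Delta W=-aV_y\Delta V+\frac{a'}2(V_x^2-V_y^2)=\frac{a'}2|\nabla V|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
We may take $x_0=0$. The difference $Z:=W_1-W_2$ satisfies $|\Delta Z|\le|a'/a|\,|\nabla Z|$ and tends to $0$ at infinity. If it is constant, it vanishes and we are done. Otherwise, the strong maximum principle gives $Z>Z(0,0)$ in $\{y>0\}$.

Since $2W_y=aV_x^2-\Pi^2/a$, the assumptions at $x_0$ and \eqref{eq:traces} give $Z_y(0,y)=O(y)$. Hence
\begin{align}\label{eq:flat}
Z(0,y)-Z(0,0)=O(y^2).
\end{align}

Fix $b\in(\alpha,2)$. As $y\to0$, $y|a'/a|\to\alpha-1$. We can thus choose $y_0>0$ and $\nu<b-1-2y_0$ such that $|a'/a|\le\nu/y$ on $(0,y_0)$. In the region $\Omega:=\{x^2<y<y_0\}$, let $s:=y-x^2$ and $\psi:=s^b$. Since $s\le y$ and $|\nabla s|\ge1$,
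\[
\Delta\psi-|a'/a|\,|\nabla\psi|\ge bs^{b-2}\big[(b-1-\nu)|\nabla s|^2-2s\big]>0.
\]
For small $\varepsilon>0$, the function $Z-Z(0,0)-\varepsilon\psi$ is non-negative on $\partial\Omega$. At an interior minimum we would have $\nabla Z=\varepsilon\nabla\psi$ and $\Delta Z\ge\varepsilon\Delta\psi>|a'/a|\,|\nabla Z|$, which is impossible. Therefore $Z(0,y)-Z(0,0)\ge\varepsilon y^b$ for $y<y_0$, in contradiction with \eqref{eq:flat}.
\end{proof}

For $\omega=1$, the stress has a simple expression. Let $v=k\star\varrho\in\mathcal X$ and
\[
\varrho^\pm_\lambda(x):=\int_0^\infty e^{-\lambda s}\varrho(x\pm s)\,ds.
\]
Then $(\varrho_\lambda^-\varrho_\lambda^+)'=\varrho\,(\varrho^+_\lambda-\varrho^-_\lambda)$ and, by \eqref{eq:k}, $v'=\int_0^\infty\lambda(\varrho^+_\lambda-\varrho^-_\lambda)\mu\,d\lambda$. Both $\varrho^-_\lambda\varrho^+_\lambda$ and $\varrho^+_\lambda-\varrho^-_\lambda$ are $O(\langle\lambda\rangle^{-2})$, so that we can integrate:
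\begin{align}\label{eq:force}
S_1[v](x)=\int_0^\infty\lambda\,\varrho^-_\lambda(x)\varrho^+_\lambda(x)\,\mu(\lambda)\,d\lambda=\iint_{y<x<z}J(z-y)\varrho(y)\varrho(z)\,dy\,dz.
\end{align}
For a bound state, $S_1[u]=G(u)$.

\section{Shape of bound states and uniform bounds}\label{sec:shape}

\subsection{Critical points and balance of forces}

In this subsection, $\alpha\in[1,2)$ and $u$ is a bound state.

\begin{proof}[Proof of Theorem \ref{theo:shape}(1)--(2), except for the parity]
Suppose that $u'(x_0)=0$ and $\kappa:=|u(x_0)|^{p-1}\le1$. With $\omega=1-\kappa$, we have
\[
\sigma=\rho-\kappa u,\qquad S_\omega[u]=G(u)-\frac\kappa2u^2.
\]
The function $t\mapsto G(t)-\kappa t^2/2$ attains its global minimum at $\pm u(x_0)$, and $\sigma(x_0)=0$. Lemma \ref{lem:comp} with $v_2=0$ gives $S_\omega[u]\equiv0$. As $u$ is continuous and tends to $0$, this forces $u\equiv0$, a contradiction.

Hence the zeros are simple. Near $\pm\infty$, $u$ is strictly monotone and tends to $0$, so that the zeros are finite in number. In a nodal interval, the maximum of $|u|$ is larger than $1$, and there is no critical point with $|u|\le1$. This gives (2).
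\end{proof}

We denote the nodal intervals by $I_1,\dots,I_N$, from left to right. The signs of $u$ on them alternate. Changing $u$ into $-u$ if needed, we assume that $u>0$ on $I_N$.

\begin{lemm}\label{lem:T}
The function $T(x):=\int_x^\infty\rho$ satisfies $0<T<\int_\R\rho$ on $\R$. In particular $u>0$ on $I_1$, and $N$ is odd.
\end{lemm}

\begin{proof}
Suppose that $T$ has a global extremum at $x_0$. Then $u(x_0)=0$ and
\[
\rho^\pm_\lambda(x_0)=\pm\lambda\int_0^\infty e^{-\lambda s}\big(T(x_0)-T(x_0\pm s)\big)\,ds.
\]
These two numbers are non-zero and of opposite signs. By \eqref{eq:force}, $G(u(x_0))<0$, which is absurd. Thus $T$ lies strictly between its limits $0$ and $\int_\R\rho$, and it is positive near $+\infty$.
\end{proof}

\begin{lemm}\label{lem:virial}
For every interval $I$ contained in a nodal interval,
\[
\iint_{I\times I}\big[k(x-y)-k(2x-2y)\big]\,|\rho(x)\rho(y)|\,dx\,dy\le\frac2{p+1}\int_I|u|^{p+1}.
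\]
\end{lemm}

\begin{proof}
Let $I\subset I_j$ and $v:=k\star(\rho\one_{I_j})$. Since $\rho$ and $\rho'$ vanish at the zeros of $u$, we have $v\in\mathcal X$. By \eqref{eq:force}, $S_1[v]=0$ outside $I_j$. A negative minimum of $G(u)-S_1[v]$ would thus be attained in $I_j$. At that point the derivative $\rho\,(u'-v')$ vanishes, so that $u'=v'$, and Lemma \ref{lem:comp} gives a contradiction. Therefore $G(u)\ge S_1[v]$.

We integrate this inequality over $I$, use \eqref{eq:force}, and keep only the pairs in $I\times I$. We conclude with $sJ(s)\ge k(s)-k(2s)$, which follows from convexity.
\end{proof}

\begin{lemm}\label{lem:zero}
If $u(x_0)=0$, then $\displaystyle\iint_{y<x_0<z}\frac{u(y)u(z)}{(z-y)^{2+\alpha}}\,dy\,dz=0$.
\end{lemm}

\begin{proof}
Let $u_-$ and $u_+$ be the restrictions of $u$ to the left and to the right of $x_0$, extended by zero. They belong to $H^{(1+\alpha)/2}$. The equation gives $\langle u_-',|D|^\alpha u\rangle=0$, and the symbol gives $\langle u_-',|D|^\alpha u_-\rangle=0$. Hence $\langle u_-',|D|^\alpha u_+\rangle=0$. An integration by parts gives, for $\varepsilon>0$,
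\[
\langle u_-',|D|^\alpha u_+(\cdot-\varepsilon)\rangle=c_\alpha(1+\alpha)\iint_{y<x_0<z}\frac{u(y)u(z)}{(z-y+\varepsilon)^{2+\alpha}}\,dy\,dz.
\]
Since $|u(y)u(z)|\le C(z-y)^2$, we can let $\varepsilon\to0$.
\end{proof}

\subsection{Uniform bounds}

From now on $\alpha\in[1+\delta,2)$. To treat $p$ close to $1$, we set $\theta:=\min(1,p-1)$ and replace $u$ by $u(\theta^{-1/\alpha}\,\cdot)$. Nothing changes for $p\ge2$. Theorem \ref{theo:shape} and Lemma \ref{lem:zero} are invariant under this dilation. The equation becomes
\[
|D|^\alpha u=f(u),\qquad f(t):=\frac{g(t)-t}\theta,\qquad F(t):=\int_0^tf.
\]
For every $p>1$,
\begin{align}\label{eq:f}
-1\le f\le0\ \text{ on }[0,1],\qquad f(t)\le-\tfrac t2\ \text{ on }[0,\tfrac12],\qquad f(t)\ge t\log t\ \text{ on }[1,\infty).
\end{align}

The next lemma completes the proof of Theorem \ref{theo:shape}.

\begin{lemm}\label{lem:bounds}
Every bound state satisfies $\displaystyle\|u\|_{C^{\delta/2}(\R)}+\sup_x\int_x^{x+1}|f(u)|\le C(\delta)$. Moreover, for $\chi\in C_c^\infty(\R)$,
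\begin{align}\label{eq:poho}
\left|\int\chi F(u)+\frac{\alpha-1}2\left(\int\chi\,uf(u)-\frac12\int u^2|D|^\alpha\chi\right)\right|\le C(\delta,\chi)\,(2-\alpha).
\end{align}
\end{lemm}

\begin{proof}
Let $M:=\|u\|_{L^\infty}>1$ and $d\pi:=\frac{c_\alpha}4\frac{(u(x)-u(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy$. Testing the equation with $\chi u$ gives
\begin{align}\label{eq:E}
\mathcal E:=\iint(\chi(x)+\chi(y))\,d\pi=\int\chi\,uf(u)-\frac12\int u^2|D|^\alpha\chi.
\end{align}
Next we test it with $Xu'$, where $X'=\chi$, and integrate by parts in the double integral:
\[
\int\chi F(u)=\iint\left[\chi(x)+\chi(y)-(1+\alpha)\frac{X(x)-X(y)}{x-y}\right]d\pi=\frac{1-\alpha}2\mathcal E-(1+\alpha)\iint e\,d\pi,
\]
where $e(x,y):=\frac{X(x)-X(y)}{x-y}-\frac{\chi(x)+\chi(y)}2$. The function $e$ is $O(\min(|x-y|^2,1))$, and it vanishes unless the segment between $x$ and $y$ meets the support of $\chi$. If $\varpi$ is the modulus of continuity of $u$, we get
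\begin{align}\label{eq:rem}
\left|\int\chi F(u)+\frac{\alpha-1}2\mathcal E\right|\le C(2-\alpha)\int_0^\infty\varpi(r)^2\min(r^{1-\alpha},r^{-\alpha})\,dr\le CM^2.
\end{align}

Take $\chi\ge0$ equal to $1$ on an interval of length $4$. The constants do not depend on the position of this interval. Since $F\ge-1$, we obtain $\mathcal E\le CM^2$. Hence $\|\zeta u\|_{H^{\alpha/2}}\le CM$ for a cut-off function $\zeta$ supported in the interval, and the Sobolev embedding gives $\|u\|_{C^{\delta/2}}\le CM$.

By \eqref{eq:E} and \eqref{eq:f}, $\int_x^{x+1}|uf(u)|\le CM^2$ for all $x$. We have $|u|\ge M/2$ on an interval of length $c$. If $M\ge2$, then \eqref{eq:f} gives $M^2\log(M/2)\le CM^2$. Thus $M\le C$, and the first assertion follows. We now know that $\varpi(r)\le C\min(r^{\delta/2},1)$, and \eqref{eq:rem} gives \eqref{eq:poho}.
\end{proof}

\begin{rema}\label{rem:compact}
Let $\alpha_n\to\alpha_*\in(1,2]$ and $p_n\to p_*\in[1,\infty]$, and let $u_n$ be bound states. By Lemma \ref{lem:bounds}, along a subsequence, $u_n\to u_*$ locally uniformly and $f(u_n)\to|D|^{\alpha_*}u_*$ weakly as measures. If $p_*=\infty$, the local bound on $\rho_n$ shows that $|u_*|\le1$ and that $G(u_n)\to0$ in $L^1_{\rm loc}$. In this case $\rho_n$ converges weakly to the measure $\rho_*=|D|^{\alpha_*}u_*+u_*$, which is supported in $\{|u_*|=1\}$.
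\end{rema}

We also need a decay estimate around each hump.

\begin{lemm}\label{lem:tail}
Let $z_j\in I_j$ and $L\ge1$, and suppose that $z_{j+1}-z_j\ge d\ge1/L$ for all $j$. Suppose that $m:=(f(|u|)+|u|/2)_+$ vanishes on $I_j\setminus B_L(z_j)$ for all $j$. Then
\[
|u(x)|\le C(\delta,L)\left(\langle x-z_j\rangle^{-1-\alpha}+d^{-1}\langle x-z_j\rangle^{-\alpha}\right)\qquad\text{for }x\in I_j.
\]
\end{lemm}

\begin{proof}
Let $\bar u:=(|D|^\alpha+\frac12)^{-1}m\ge0$. On the set $\{u>\bar u\}$ we have $(|D|^\alpha+\frac12)(u-\bar u)\le0$. Testing with $(u-\bar u)_+$ gives $u\le\bar u$, and likewise $-u\le\bar u$. The kernel of $(|D|^\alpha+\frac12)^{-1}$ is a rescaling of $k$. By Lemmas \ref{lem:k} and \ref{lem:bounds}, $|u|\le C\sum_i\langle\cdot-z_i\rangle^{-1-\alpha}$.

Let $x\in I_j$ with $r:=|x-z_j|\ge2L$, and let $x':=(x+z_j)/2$. The set $\{|u|\ge1\}\cap I_j$ lies in $B_L(z_j)$, so that $|u(x)|\le|u(x')|$ by Theorem \ref{theo:shape}(2). All the points $z_i$ are at distance at least $r/2$ from $x'$, and they are $d$-separated. The estimate follows by summation.
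\end{proof}

\section{Absence of sign changes for $\alpha$ close to $2$}\label{sec:two}

\begin{theo}\label{theo:two}
There is $\alpha_1<2$ such that no bound state changes sign if $\alpha_1<\alpha<2$ and $p>1$.
\end{theo}

Suppose that there are sign-changing bound states $u_n$ with $\alpha_n\to2$ and $p_n\to p_*\in[1,\infty]$.

\subsection{Convergence of the humps}

Let $u_*$ be a non-zero limit of translates of $u_n$, as in Remark \ref{rem:compact}. Then $u_*''$ is a measure, and $u_nf(u_n)\to-u_*u_*''$ weakly. Passing to the limit in \eqref{eq:poho}, we obtain
\begin{align}\label{eq:ode}
\tfrac12(u_*')^2+F_*(u_*)=0\qquad\text{a.e.}
\end{align}
Here $F_*$ is the primitive of the limit non-linearity $f_*$, with $f_*(t)=t\log|t|$ if $p_*=1$, and $F_*(t)=-t^2/2$ if $p_*=\infty$. In all cases $|u_*'|\le C|u_*|\,(1+|\log|u_*||)^{1/2}$, so that $u_*$ does not vanish. Say that $u_*>0$.

If $p_*<\infty$, then $-u_*''=f_*(u_*)$. By \eqref{eq:ode}, $u_*$ is a translate of the even homoclinic solution $Q_*$ of this ODE. For $p_*=1$, it is $Q_*=e^{1/2-x^2/4}$.

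If $p_*=\infty$, then $u_*''=u_*$ and $|u_*'|=u_*$ on each component of $\{u_*<1\}$. Thus $u_*$ is strictly monotone there, and such a component is a half-line. The set $\{u_*=1\}$ is then an interval, and it is reduced to a point by \eqref{eq:ode}. Hence $u_*$ is a translate of $Q_*:=e^{-|x|}$.

Let $z_j$ be a maximum point of $|u_n|$ on $I_j$. Since $|u_n(z_j)|>1$, the above applies to $u_n(z_j+\cdot)$ for any choice of indices $j=j_n$. Therefore, uniformly in $j$, the intervals $I_j-z_j$ exhaust $\R$ and $|u_n(z_j+\cdot)|\to Q_*$ locally uniformly. In particular,
\[
d:=\min_j(z_{j+1}-z_j)\longrightarrow\infty.
\]
By monotonicity, there is a fixed $L$ such that $|u_n|\le1/2$ on $I_j\setminus B_L(z_j)$. By \eqref{eq:f}, Lemma \ref{lem:tail} applies. With $A:=\int Q_*>0$ and $I_j^0:=I_j\cap B_{\sqrt d}(z_j)$, it gives, uniformly in $j$,
\begin{align}\label{eq:areas}
\int_{I_j^0}|u|=A+o(1),\qquad\int_{I_j\setminus I_j^0}|u|=o(1),\qquad|u|\le Cd^{-1-\alpha}\ \text{ on }I_j\setminus B_{d/2}(z_j).
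\end{align}

\subsection{The closest pair}

\begin{proof}[Proof of Theorem \ref{theo:two}]
For $j<j'$, we set
\[
\Phi_{j,j'}:=\iint_{I_j\times I_{j'}}\frac{|u(y)u(z)|}{(z-y)^{2+\alpha}}\,dy\,dz.
\]
Choose $i$ such that $z_{i+1}-z_i=d$. The signs alternate, so that Lemma \ref{lem:zero}, applied at the zero between $I_i$ and $I_{i+1}$, gives
\begin{align}\label{eq:balance}
\Phi_{i,i+1}\le\sum_{j\le i<j',\ j'-j\text{ even}}\Phi_{j,j'}.
\end{align}
Restricting the integral to $I_i^0\times I_{i+1}^0$, we get $\Phi_{i,i+1}\ge(A^2+o(1))\,d^{-2-\alpha}$.

Now let $l:=j'-j$ be even. By \eqref{eq:areas}, the set $I_j^0\times I_{j'}^0$ contributes at most $(A^2+o(1))(ld)^{-2-\alpha}$ to $\Phi_{j,j'}$. The other pairs with $z-y\ge ld/4$ contribute $o(1)(ld)^{-2-\alpha}$.

If $l\ge4$, no pair is left, since $z-y\ge(l-2)d$. If $l=2$, the remaining pairs satisfy $y<z_{j+1}-1$, $z>z_{j+1}+1$ and $z-y<d/2$. The last bound in \eqref{eq:areas} then applies to both $y$ and $z$, and these pairs contribute $O(d^{-2-2\alpha})$.

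Thus $\Phi_{j,j'}\le(A^2+o(1))(ld)^{-2-\alpha}$, uniformly in $j$ and $j'$. Each value of $l$ occurs at most $l$ times in \eqref{eq:balance}. We obtain
\[
1\le(1+o(1))\sum_{l\text{ even}}l^{-1-\alpha}\le\frac{\pi^2}{24}+o(1),
\]
which is false for large $n$.
\end{proof}

\section{Uniqueness for large powers}\label{sec:large}

In this section, $u=u_n$ is a sequence of bound states with $p=p_n\to\infty$ and $\alpha=\alpha_n\to\alpha_*\in(1,2]$. By Theorem \ref{theo:two}, we may assume that either $\alpha_*<2$ or $u>0$. All the statements hold for $n$ large, uniformly in $j$. We set
\[
\beta:=\alpha-1,\qquad\ell:=p^{-1/\beta},\qquad q_j:=\int_{I_j}|\rho|.
\]
We let $z_j\in I_j$ be the point that splits the mass $q_j$ into two equal parts.

\subsection{Concentration of the humps}

\begin{lemm}\label{lem:conc}
There is $r_0>0$ such that $B_{r_0}(z_j)\subset I_j$. Moreover $c\le q_j\le C$ and $|u(z_j)|\to1$. For each $r>0$, there is $c_r>0$ such that
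\begin{align}\label{eq:small}
\int_{I_j\setminus B_r(z_j)}\langle x-z_j\rangle^4\,|u|^{p-1}\,dx\le e^{-c_rp}.
\end{align}
\end{lemm}

\begin{proof}
Let $z_j'$ be a maximum point of $|u|$ on $I_j$. By the H\"older bound, $|u|\ge1/2$ on $B_{2r_0}(z_j')$ for some $r_0>0$. Consider a limit $(u_*,\rho_*)$ of the translates by $z_j'$, as in Remark \ref{rem:compact}. Then $|u_*(0)|=1$.

We apply Lemma \ref{lem:virial} to compact subintervals of $(-2r_0,2r_0)$. The right-hand side tends to $0$. The kernel on the left converges uniformly to a continuous function that is positive off the diagonal. Hence the support of $\rho_*$ contains at most one point of $(-2r_0,2r_0)$.

Every point where $|u_*|=1$ lies in this support. Otherwise $u_*$ would be a smooth solution of $|D|^{\alpha_*}u_*+u_*=0$ near a global extremum equal to $\pm1$, which is impossible. Thus $\rho_*$ has an atom at $0$, and $|u_*(x)|<1$ for $0<|x|<2r_0$.

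This holds for all limits and all choices of $j=j_n$. Consequently $q_j\ge c$, and for $0<r\le r_0$ there is $c_r'>0$ such that $|u(z_j'\pm r)|\le1-c_r'$. By monotonicity, $|u|\le1-c_r'$ on $I_j\setminus B_r(z_j')$. Since $(1-c_{r_0}')^{p-1}\le1/2$ for large $p$, Lemma \ref{lem:tail} applies, and
\[
|u(x)|\le\min\big(1-c_r',\,C\langle x-z_j'\rangle^{-\alpha}\big)\qquad\text{on }I_j\setminus B_r(z_j').
\]
This gives \eqref{eq:small} with $z_j'$ in place of $z_j$. It follows that $q_j\le C$ and $z_j-z_j'\to0$, and the lemma is proved.
\end{proof}

We now identify the shape of the humps at the scale $\ell$. The word \emph{profile} refers to Definition \ref{def:profile} in the Appendix, with exponent $\alpha_*-1$ and constant $c_0=c_0(\alpha_*)$.

\begin{lemm}\label{lem:profile}
Let $j=j_n$ and $v(x):=|u(z_j+x)|$. There is $r_1\in(0,r_0/2]$ such that
\begin{align}\label{eq:decay}
\ell\,v(\ell t)^{p-1}\le Ce^{-c|t|^\beta}\qquad\text{for }|\ell t|\le r_1.
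\end{align}
Along a subsequence, $\ell\,v(\ell t)^p$ converges locally uniformly to a profile of mass $\lim q_j$.
\end{lemm}

\begin{proof}
We have $u=k\star\rho$, and $\rho$ has bounded mass on each unit interval. By Lemma \ref{lem:k}(1) and the monotonicity of $J$,
\begin{align}\label{eq:holder}
|u(x)-u(y)|\le C|x-y|^\beta.
\end{align}
In particular $v\ge v(0)-C/p$ on $B_\ell(0)$, and the bound on the mass gives $\ell\,v(0)^p\le C$.

By Lemma \ref{lem:k}(2), $k(s)-k(2s)\ge c|s|^\beta$ for small $s$. We apply Lemma \ref{lem:virial} on $B_r(z_j)$ for a small fixed $r$. Each half of this interval carries a mass at least $c$. Together with \eqref{eq:small}, this gives
\begin{align}\label{eq:moment}
\int_{I_j}|y-z_j|^\beta|\rho(y)|\,dy\le\frac Cp.
\end{align}
For $|x|\le r_0/2$, we have
\begin{align}\label{eq:diff}
v(x)-v(0)=\int_{I_j}\big[k(z_j+x-y)-k(z_j-y)\big]|\rho(y)|\,dy+E(x),
\end{align}
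where $E$ is the contribution of the other humps. Either $E=0$, or $\alpha_*<2$ and $|E(x)|\le C|x|$. Since $k(x-s)-k(s)\le k(x)-k(0)+C|s|^\beta$, the estimate \eqref{eq:moment} yields, for some $r_1>0$,
\[
v(x)-v(0)\le-c|x|^\beta+\frac Cp\qquad\text{for }|x|\le r_1.
\]
This proves \eqref{eq:decay}.

The functions $\log(\ell\,v(\ell t)^p)$ are locally equicontinuous by \eqref{eq:holder}, and bounded from above. By \eqref{eq:small} and \eqref{eq:decay} no mass is lost, so that they do not tend to $-\infty$. We extract a limit. We then take $x=\ell t$ in \eqref{eq:diff} and multiply by $p$. We have $pE(\ell t)\to0$, because $p\ell\to0$ when $\alpha_*<2$. Lemma \ref{lem:k}(1)--(2) and $v(0)\to1$ show that the limit is a profile.
\end{proof}

\subsection{Comparison of two humps}

We show that neither of the following situations can occur for all $n$:
\begin{itemize}
\item[(P)] $u$ is positive and is not a translate of $Q$;
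\item[(S)] $u$ changes sign.
\end{itemize}
In each case we select two humps $v_1,v_2$ on a common window $(-R,R)$. We set
\[
\varrho_i:=g(v_i)\one_{(-R,R)},\qquad h:=\varrho_1-\varrho_2,\qquad w:=v_1-v_2,\qquad H:=\int|h(x)|\left(1+|x/\ell|^\beta\right)dx.
\]

In case (P), we take $R=\infty$, $v_1=u(z_1+\cdot)$ and $v_2=Q$. The two previous lemmas also apply to the sequence of ground states.

In case (S), we have $\alpha_*<2$, and $N\ge3$ by Lemma \ref{lem:T}. We take
\[
d:=z_N-z_{N-1},\qquad R:=\tfrac14\min(d,\,z_{N-1}-z_{N-2}),\qquad v_1:=-u(z_{N-1}+\cdot),\qquad v_2:=u(z_N+\cdot).
\]
Note that $R\ge r_0/2$. A point of $B_R(z_{N-1})$ or of $B_R(z_N)$ is closer to the centre of this interval than to any other $z_j$. Hence \eqref{eq:small} gives, in both cases,
\begin{align}\label{eq:window}
\int_{r<|x|<R}\langle x\rangle^4|v_i|^{p-1}\,dx\le Ce^{-c_rp}.
\end{align}
With \eqref{eq:decay}, this shows that $H\le C$ and $\int|x\varrho_i|\to0$.

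\begin{claim}\label{claim:Lambda}
There is $\Lambda=\Lambda_n\ge0$, with $H+\Lambda>0$, such that for $x,x'\in(-R,R)$:
\begin{gather}
\big|w(x)-w(x')-k\star h(x)+k\star h(x')\big|\le C\Lambda\left(|x-x'|+e^{-cp}\right),\label{eq:A}\\
\left|\int_{-\infty}^0h\right|+\left|\int_0^\infty h\right|\le C\Lambda,\label{eq:B}\\
|w(0)|\ge c\Lambda-CH/p.\label{eq:C}
\end{gather}
\end{claim}

\begin{proof}
By Lemma \ref{lem:k}(1), in both cases,
\begin{align}\label{eq:kh}
k\star h(0)=k(0)\int h+O(H/p).
\end{align}
In case (P), we have $w=k\star h$, $H>0$ and $\int_0^\infty h=\frac12\int h$. We take $\Lambda:=|\int h|$. We now consider case (S), in which Lemma \ref{lem:k}(3) is available.

\medskip
\textbf{First step: the potential of the left part.} Let $x_1:=z_{N-1}-2R$. For $x>x_1$, an integration by parts gives
\begin{align}\label{eq:left}
\int_{-\infty}^{x_1}k(x-y)\rho(y)\,dy=\gamma(x)-\varepsilon k(x-x_1),
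\end{align}
where
\[
\gamma(x):=\int_{-\infty}^{x_1}J(x-y)T(y)\,dy,\qquad\varepsilon:=T(x_1).
\]
By Lemma \ref{lem:T}, both $\gamma$ and $\varepsilon$ are positive. We set $\Gamma:=\gamma(z_{N-1})$ and $\Lambda:=\varepsilon+\Gamma$. If $x\ge z_{N-1}-R$ and $y\le x_1$, then $x-y\ge\frac12(z_{N-1}-y)\ge R$. Hence
\begin{align}\label{eq:gamma}
|\gamma'(x)|\le C\Gamma\qquad\text{for }x\ge z_{N-1}-R.
\end{align}

\medskip
\textbf{Second step: lower bounds on $\Gamma$.} On the interval $(z_{N-2}-r_0,z_{N-2})$, we have $T\ge q_{N-2}/2\ge c$. Thus $\Gamma\ge cJ(z_{N-1}-z_{N-2})$.

Let $x_2$ be the last zero of $u$, and let $x>x_2$. Differentiating \eqref{eq:left} and using \eqref{eq:gamma},
\[
\int_{-\infty}^{x_1}J(x-y)\rho(y)\,dy=-\gamma'(x)-\varepsilon J(x-x_1)\le C\Gamma.
\]
In $(x_1,x_2)$, the function $\rho$ is positive only on $I_{N-2}$. This part lies to the left of $z_{N-1}$ and has mass $o(1)$ by \eqref{eq:small}. The integral of $\rho$ over $(z_{N-1},x_2)$ is $-q_{N-1}/2$. Since $J$ is decreasing,
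\[
\int_{x_1}^{x_2}J(x-y)\rho(y)\,dy\le-cJ(x-z_{N-1}).
\]
We add the two inequalities, multiply by $\rho(x)$, and integrate over $I_N$. By \eqref{eq:force} at $x_2$, the left-hand side is $G(u(x_2))=0$. Half of the mass $q_N$ lies in $(x_2,z_N)$. We conclude that
\begin{align}\label{eq:Jd}
J(d)\le C\Gamma.
\end{align}
The two lower bounds give $\Gamma\ge cJ(4R)\ge cR^{-4}$. Therefore, by \eqref{eq:small},
\[
\tau:=\sum_{j=N-2}^N\int_{I_j\setminus B_R(z_j)}|\rho|\le CR^{-4}e^{-cp}\le Ce^{-cp}\,\Gamma.
\]

\medskip
\textbf{Third step: conclusion.} The mass of $|\rho|$ in $(x_1,\infty)$ outside $B_R(z_{N-1})\cup B_R(z_N)$ is at most $\tau$. By the definition of $\varepsilon$ and of the points $z_j$,
\begin{align}\label{eq:mass}
\int h=-\varepsilon+O(\tau),\qquad\int_0^\infty h=\frac12\int h+O(\tau).
\end{align}
This gives \eqref{eq:B}. Next we write $u=k\star\rho$ in the two windows, using \eqref{eq:left}. For $|x|<R$ we find $w(x)=k\star h(x)-b(x)+O(\tau)$, where
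\begin{align*}
b(x):={}&\gamma(z_{N-1}+x)+\gamma(z_N+x)-\varepsilon k(x+2R)-\varepsilon k(x+d+2R)\\
&+k\star\varrho_2(x-d)-k\star\varrho_1(x+d).
\end{align*}
In the last two terms, the kernel is evaluated at distance at least $d/2$ from the origin. By \eqref{eq:gamma} and \eqref{eq:Jd}, $|b'|\le C\Lambda$, which gives \eqref{eq:A}.

At $x=0$, by \eqref{eq:mass} and \eqref{eq:Jd}, the last two terms of $b$ add up to
\[
-k(d)\int h+O\Big(J(d)\int|x|\big(|\varrho_1|+|\varrho_2|\big)\Big)=\varepsilon k(d)+o(\Gamma).
\]
Since $k(d)\ge k(d+2R)$ and $\gamma>0$, we get $b(0)\ge\Gamma-\varepsilon k(2R)+o(\Gamma)$. Together with \eqref{eq:kh} and \eqref{eq:mass}, this gives
\[
w(0)\le-\varepsilon\big(k(0)-k(2R)\big)-\Gamma+o(\Gamma)+CH/p.
\]
As $k(0)-k(2R)\ge k(0)-k(r_0)\ge c$, we obtain \eqref{eq:C}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
If the statement fails for some $\delta$, there is a sequence as above in case (P) or in case (S). For $|\ell t|<R$, we write
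\[
\ell\,h(\ell t)=p\,\mathcal V(t)\,w(\ell t),\qquad\mathcal V(t):=\ell\int_0^1\big|sv_1(\ell t)+(1-s)v_2(\ell t)\big|^{p-1}ds.
\]
We extend $\mathcal V$ by zero. By Lemma \ref{lem:profile}, $\mathcal V\ge c$ on $[-1,1]$. Hence $\min_{|x|\le\ell}|w(x)|\le CH/p$.

By \eqref{eq:A} and Lemma \ref{lem:k}(1), the oscillation of $w$ on $[-\ell,\ell]$ is at most $CH/p+o(\Lambda)$. Thus $|w(0)|\le CH/p+o(\Lambda)$. Comparing with \eqref{eq:C}, we obtain
\begin{align}\label{eq:key}
\Lambda+|w(0)|\le CH/p.
\end{align}
In particular $H>0$. Since $H\le C$, we also get $\int h\to0$ from \eqref{eq:B}. The limit profiles of $v_1$ and $v_2$ therefore have the same mass. By Lemma \ref{lem:rigid}(1), they are equal to the same profile $\phi$, and $\mathcal V\to\phi$ locally uniformly.

We now set
\[
\zeta_n(t):=\frac pH\,w(\ell t),\qquad\psi_n(t):=\frac\ell H\,h(\ell t)=\mathcal V(t)\zeta_n(t),
\]
so that $\int|\psi_n|(1+|t|^\beta)\,dt=1$. By \eqref{eq:A} and \eqref{eq:key}, $|\zeta_n(0)|\le C$ and
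\begin{align}\label{eq:zeta}
\zeta_n(t)-\zeta_n(t')=\int p\big[k(\ell(t-s))-k(\ell(t'-s))\big]\psi_n(s)\,ds+O\left(\ell|t-t'|+e^{-cp}\right).
\end{align}
The integral is $O(|t-t'|^\beta)$. Hence $|\zeta_n(t)|\le C(1+|t|)$, and a subsequence converges locally uniformly to a continuous function $\zeta$.

By \eqref{eq:decay} and \eqref{eq:window}, and since $\ell^{-2}e^{-cp}\to0$,
\[
\lim_{L\to\infty}\ \limsup_{n\to\infty}\int_{|t|>L}(1+|t|)^2\,\mathcal V(t)\,dt=0.
\]
Therefore $\psi_n\to\psi:=\phi\zeta$ in $L^1((1+|t|)dt)$, and $\zeta\not\equiv0$. Passing to the limit in \eqref{eq:zeta}, we find $\zeta=\zeta(0)-\mathcal L\psi$, with $\mathcal L$ defined in the Appendix. By \eqref{eq:B} and \eqref{eq:key}, the integrals of $\psi$ over both half-lines vanish. This contradicts Lemma \ref{lem:rigid}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
Let $p_0:=p_0(1/2)$. Choose $\alpha_0\in(\max(\alpha_1,3/2),2)$ such that $\frac{2+\alpha_0}{2-\alpha_0}\ge p_0$, and let $\alpha\in(\alpha_0,2)$. If $p\ge p_0$, we apply case (2). If $p<p_0$, a bound state has a constant sign by Theorem \ref{theo:two}. It does not vanish, since its zeros would be simple. We conclude with Theorem \ref{theo:known}(2).
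\end{proof}

\appendix

\section{Rigidity of the limit profile}

Fix $\beta\in(0,1]$ and $c_0>0$, and set $\mathcal L\psi(t):=c_0\int\big(|t-s|^\beta-|s|^\beta\big)\psi(s)\,ds$.

\begin{defi}\label{def:profile}
A \emph{profile} is a positive continuous function $\phi$ such that
\[
\log\phi=\log\phi(0)-\mathcal L\phi,\qquad\phi(t)\le Ce^{-c|t|^\beta},\qquad\int_{-\infty}^0\phi=\int_0^\infty\phi.
\]
\end{defi}

\begin{lemm}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item Two profiles with the same mass are equal.
\item Let $\phi$ be a profile, let $\zeta$ be continuous with $|\zeta(t)|\le C(1+|t|)$, and let $\psi:=\phi\zeta$. If $\zeta=\zeta(0)-\mathcal L\psi$ and $\int_{-\infty}^0\psi=\int_0^\infty\psi=0$, then $\zeta\equiv0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $J_0(t):=c_0\beta\operatorname{sign}(t)|t|^{\beta-1}$. A profile is $C^1$, and $\phi'=-\phi\,(J_0\star\phi)$. We integrate, use that $J_0$ is odd, and integrate once more:
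\begin{align}\label{eq:limit}
\phi(t)=\iint_{s<t<s'}J_0(s'-s)\phi(s)\phi(s')\,ds\,ds',\qquad\int\phi=c_0\beta\iint_{s<s'}(s'-s)^\beta\phi(s)\phi(s')\,ds\,ds'.
\end{align}

(1) Let $\phi_1,\phi_2$ be profiles of the same mass. Let $Y$ be the increasing diffeomorphism of $\R$ such that $\phi_1=\phi_2(Y)Y'$. It satisfies $Y(0)=0$. Set $\Theta:=\frac{Y(s')-Y(s)}{s'-s}$. The first identity in \eqref{eq:limit}, Jensen's inequality and $\log x\le x-1$ give
\begin{align*}
\int\phi_1\log\phi_1-\int\phi_2\log\phi_2&=\int\phi_1\log Y'=\iint_{s<s'}J_0(s'-s)\Big(\int_s^{s'}\log Y'\Big)\phi_1(s)\phi_1(s')\,ds\,ds'\\
&\le c_0\iint_{s<s'}(s'-s)^\beta\big(\Theta^\beta-1\big)\phi_1(s)\phi_1(s')\,ds\,ds'.
\end{align*}
The last integral is zero by the second identity in \eqref{eq:limit}. Exchanging $\phi_1$ and $\phi_2$, we see that equality holds. Hence $\Theta\equiv1$, and $Y$ is the identity.

(2) We have $\psi'=-\psi\,(J_0\star\phi)-\phi\,(J_0\star\psi)$. As above, this gives
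\begin{align}\label{eq:lin}
\psi(t)=\iint_{s<t<s'}J_0(s'-s)\big[\psi(s)\phi(s')+\phi(s)\psi(s')\big]\,ds\,ds'.
\end{align}
The function $\phi'$ also satisfies \eqref{eq:lin}, since the first identity in \eqref{eq:limit} is invariant under translations.

Let $\Psi(t):=\int_{-\infty}^t\psi$ and $\eta:=-\Psi/\phi$. Since $\int\psi=0$, the function $\Psi$ decays rapidly at both ends. Hence $\phi\eta'=-\psi-\Psi\,(J_0\star\phi)$ is integrable.

Fix $t$. The function $\psi+\eta(t)\phi'=-\big((\eta-\eta(t))\phi\big)'$ satisfies \eqref{eq:lin}, and its value at $t$ is $-\phi(t)\eta'(t)$. We integrate by parts in $s$ and in $s'$. There is no boundary term, and we find
\[
\phi(t)\eta'(t)=\iint_{s<t<s'}|J_0'(s'-s)|\,\big(\eta(s')-\eta(s)\big)\phi(s)\phi(s')\,ds\,ds'.
\]
For $r>0$ we have $r|J_0'(r)|=(1-\beta)J_0(r)$. We take absolute values, integrate in $t$, and use \eqref{eq:limit}:
\[
\int\phi|\eta'|\le(1-\beta)\iint_{s<s'}J_0(s'-s)\Big(\int_s^{s'}|\eta'|\Big)\phi(s)\phi(s')\,ds\,ds'=(1-\beta)\int\phi|\eta'|.
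\]
Thus $\eta$ is constant. Since $\Psi(0)=0$, we conclude that $\eta\equiv0$, and then $\zeta\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} C. J. Amick and J. F. Toland. Uniqueness and related analytic properties for the Benjamin-Ono equation---a nonlinear Neumann problem in the plane. \emph{Acta Math.} 167 (1991), 107--126.

\bibitem{CSi} X. Cabr\'e and Y. Sire. Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 23--53.

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales. Layer solutions in a half-space for boundary reactions. \emph{Comm. Pure Appl. Math.} 58 (2005), 1678--1732.

\bibitem{CS} L. Caffarelli and L. Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CCH} V. Calvez, J. A. Carrillo and F. Hoffmann. The geometry of diffusing and self-attracting particles in a one-dimensional fair-competition regime. arXiv:1612.08225.

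\bibitem{DDAK} R. J. Decker, A. Demirkaya, T. J. Alexander and P. G. Kevrekidis. Bright fractional single and multi-solitons in a prototypical nonlinear Schr\"odinger paradigm: existence, stability and dynamics. arXiv:2602.17175.

\bibitem{DGIP} F. De Marchis, M. Grossi, I. Ianni and F. Pacella. Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains. \emph{J. Math. Pures Appl.} 128 (2019), 339--378.

\bibitem{EV} A. Eychenne and F. Valet. Decay of solitary waves of fractional Korteweg-de Vries type equations. arXiv preprint, October 2022.

\bibitem{FV} M. M. Fall and E. Valdinoci. Uniqueness and nondegeneracy of positive solutions of $(-\Delta)^su+u=u^p$ in $\R^N$ when $s$ is close to 1. \emph{Comm. Math. Phys.} 329 (2014), 383--404.

\bibitem{FW} M. M. Fall and T. Weth. Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations. arXiv:2310.10577.

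\bibitem{FL} R. L. Frank and E. Lenzmann. Uniqueness of non-linear ground states for fractional Laplacians in $\R$. \emph{Acta Math.} 210 (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre. Uniqueness of radial solutions for the fractional Laplacian. \emph{Comm. Pure Appl. Math.} 69 (2016), 1671--1726.

\bibitem{GK} A. Georgakopoulos and M. N. Kolountzakis. On particles in equilibrium on the real line. \emph{Proc. Amer. Math. Soc.} 145 (2017), 3501--3511.

\bibitem{JZZ} Y. Jiang, X. Zeng and H. Zhou. Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$. arXiv:2611.20376.

\bibitem{KO} S. Kotz and I. V. Ostrovskii. A mixture representation of the Linnik distribution. \emph{Statist. Probab. Lett.} 26 (1996), 61--64.

\bibitem{LL} F. P. Lanz and E. Lenzmann. Existence and uniqueness for the fractional Gelfand equation in $\R$. arXiv:2506.07577.

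\bibitem{Smi} S. Smirnov. Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model. \emph{Ann. of Math.} 172 (2010), 1435--1467.

\bibitem{SZZ} X. Su, C. Zhang and J. Zhang. Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$. arXiv:2611.12035.

\end{thebibliography}

\end{document}
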